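\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\qh}{\widehat{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Optimal training-conditional prediction intervals\\ without algorithmic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much accuracy must we give up for a prediction interval to be valid conditionally on the training data? Split conformal prediction has this property for any regression algorithm, but withholds data from training. Methods that avoid splitting are known to have it under an assumption of algorithmic stability, which cannot be checked for a black box. We show that this assumption can be removed. We construct a multilevel method that fits at most $\log_2 n$ models and has training-conditional coverage at all levels, for every algorithm and every distribution. For bounded responses, its squared width, averaged over coverage levels, exceeds that of an oracle interval around the model trained on all $n$ points by $O((\log n/n)^{2/5})$. This holds whenever the learning curve has slope $O(1/n)$, and it holds on average over sample sizes with no condition on the algorithm. The corresponding exponent for optimally tuned split conformal is $1/3$. We prove that our rate is minimax optimal among constant-width intervals, including the logarithm, even if the algorithm is known to satisfy the stability bound guaranteed by subbagging. The same idea gives nearly root-$n$ certificates of prediction risk without stability.
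\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\mathcal{D}_n=((X_1,Y_1),\dots,(X_n,Y_n))$ be an i.i.d.\ sample from an unknown distribution $P$ on $\mathcal{X}\times\mathbb{R}$. An analyst runs a regression algorithm on these data, builds a prediction interval $\widehat C_n(x)$ around the fitted model, and then uses it on many future points. The fraction of those points that are missed is
\[
\alpha_P(\mathcal{D}_n)=\PP\{Y_{n+1}\notin\widehat C_n(X_{n+1})\mid\mathcal{D}_n\}.
\]
Marginal coverage bounds only the mean of this random variable. \emph{Training-conditional} coverage requires
\begin{equation}\label{eqn:goal}
\PP\{\alpha_P(\mathcal{D}_n)\le\alpha\}\ge1-\delta .
\end{equation}

There are two standard routes to~\eqref{eqn:goal}. The first is to reserve $m$ points for calibration. The model then loses $m$ training points, and its coverage is known only to within $m^{-1/2}$. The second is to use every point for both training and calibration, and to assume that the algorithm is stable. The guarantee is then only as reliable as that assumption. This paper asks what the best possible trade-off is when stability is not assumed, and whether assuming it would help.

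\subsection{Prior results}
\citet{vovk2012} proved~\eqref{eqn:goal} for split conformal prediction, run at a slightly adjusted level. \citet{bian2023} showed that it can fail badly for full conformal prediction \citep{vovk2005} and for the jackknife+ \citep{barber2021}. \citet{liang2023} then showed that algorithmic stability restores an approximate form of~\eqref{eqn:goal} for both methods. Further guarantees under stability are due to \citet{steinberger2023}, \citet{amann2023}, \citet{pournaderi2024} and \citet{amann2025}, while \citet{gibbs2025} treat high-dimensional linear models. However, black-box tests of stability have little power \citep{kim2023}.

Without stability, two other guarantees are available at the doubled level $2\alpha$. One is for CV+, with an error governed by the size of a single fold \citep{bian2023}. The other is for rolling conformal prediction \citep{cheng2026}, where stability is again used to reach level $\alpha$.

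\subsection{Our contributions}
We average models fitted on longer and longer initial segments of the data, and calibrate each change in the average on the points not yet used. Ignoring logarithms, our results are as follows.
\begin{enumerate}
\item The intervals satisfy~\eqref{eqn:goal} at all levels $\alpha$ simultaneously, for any algorithm and any distribution (Theorem~\ref{thm:coverage}).
\item For bounded responses, their excess width over a full-sample oracle is $n^{-2/5}$, compared with $n^{-1/3}$ for split conformal (Theorem~\ref{thm:width} and Corollary~\ref{cor:rate}). The width bound does not require stability either.
\item If $Y\mid X$ has a bounded density, a damped version has training-conditional miscoverage within $n^{-2/5}$ of $\alpha$ at every level, for every algorithm (Theorem~\ref{thm:twosided}).
\item No constant-width method improves on the excess width $n^{-2/5}$, even for a stable algorithm (Theorem~\ref{thm:lower}).
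\end{enumerate}
Stability can be dropped because instability has two effects that cancel. When successive models disagree, calibration becomes harder, but their average becomes more accurate. We show that the gain covers the cost.

Two restrictions should be kept in mind. Our distribution-free width bounds are averages over levels, either over all $\alpha$ or over all $\alpha\le\alpha_0$. The lower bound concerns intervals whose width does not depend on $x$.

\subsection{Organization of paper}
Section~\ref{sec:background} defines the width criterion and reviews splitting and stability. Section~\ref{sec:main} presents the method and the main results, and Section~\ref{sec:risk} extends the idea to prediction risk. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} discusses open questions.

\section{Background}\label{sec:background}
A regression algorithm $\alg$ maps a data set of any size to a measurable function on $\mathcal{X}$. It may be randomized and may depend on the order of the data. We write $\muh_j$ for its output on the first $j$ points. For a fixed function $\mu$ and $(X,Y)\sim P$, let $\|\mu\|^2=\E[\mu(X)^2]$ and
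\[
S_\mu(t)=\PP\{|Y-\mu(X)|>t\},\quad q_\mu(\alpha)=\inf\{t\ge0:S_\mu(t)\le\alpha\},\quad R(\mu)=\E[(Y-\mu(X))^2].
\]
For a fitted model these quantities are random. The \emph{learning curve} is the sequence $R_j=\E[R(\muh_j)]$. In the \emph{bounded setting}, the response and all predictions lie in $[0,1]$; any bounded response can be reduced to this case by rescaling and clipping. The letters $C,c$ denote positive universal constants that may change from line to line.

\subsection{Measuring width}
A \emph{band} is a pair $(\mu,q)$, which reports the interval $\mu(x)\pm q(\alpha)$ at level $\alpha\in(0,1)$. Its training-conditional miscoverage is $S_\mu(q(\alpha))$. The narrowest valid band around $\mu$ is the oracle band $(\mu,q_\mu)$, which requires knowing $P$. As in \citet{lei2018}, we compare with an oracle built around $\muh_n$.

In the spirit of the level-free efficiency criteria of \citet{vovk2016}, we measure width by
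\[
W(q)=\int_0^1q(\alpha)^2\,d\alpha,\qquad\text{and more generally}\qquad W_\tau(q)=\int_0^1\max\{q(\alpha),\tau\}^2\,d\alpha .
\]
A positive $\tau$ makes the criterion insensitive to the narrow intervals, so that it focuses on high coverage. If $\alpha$ is uniformly distributed, then $q_\mu(\alpha)$ has the law of $|Y-\mu(X)|$. Hence
\[
W(q_\mu)=R(\mu),\qquad W_\tau(q_\mu)=R_\tau(\mu):=\E\big[\max\{|Y-\mu(X)|,\tau\}^2\big].
\]
The full-sample oracle thus has expected width $R_n$, and we call $\E[W(\qh)]-R_n$ the \emph{excess width} of a method that reports $\qh$.

\subsection{The cost of data splitting}
The cost of withholding data depends on the slope of the learning curve.

\begin{definition}[Regular learning curve]\label{def:regular}
For $\kappa\ge1$, the curve $(R_j)$ is \emph{$\kappa$-regular at $n$} if $R_{n-t}\le R_n+\kappa t/n$ for all integers $0\le t\le n/2$.
\end{definition}

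Every convex nonincreasing curve with values in $[0,1]$ is $2$-regular. Regularity concerns only average accuracy, and does not require any two fitted models to be close. For example, adding a fixed function with a fresh random sign to every fit destroys stability, but only shifts the curve by a constant.

For $\kappa=1$ and small $\delta$, split conformal with $m$ holdout points has worst-case excess width of order
\begin{equation}\label{eqn:split}
\frac mn+\min\Big\{1,\sqrt{\frac{\log(1/\delta)}{m}}\Big\},\qquad\text{which is at best}\qquad\Big(\frac{\log(1/\delta)}{n}\Big)^{1/3}.
\end{equation}
Both terms occur when $Y\sim\mathrm{Unif}[0,1/2]$ and $\muh_j\equiv1-j/(2n)$ for $j\le n$. Splitting then shifts every residual by $m/(2n)$. By standard binomial tail estimates, an order statistic satisfying~\eqref{eqn:goal} overshoots the true quantile by the order of the second term for $\alpha\in[1/4,3/4]$. See \citet{das2026} for the choice of $m$ under marginal coverage.

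\subsection{Algorithmic stability}
\citet{liang2023} define the out-of-sample $m$-stability of $\alg$ as $\beta_{m,n}=\E|\muh_n(X)-\muh_{n+m}(X)|$. For symmetric $\alg$ and $m\le n$, they show that the jackknife+ interval, widened by $\gamma$, satisfies
\[
\alpha_P(\mathcal{D}_n)<\alpha+3\sqrt{\log(1/\delta)/(2m)}+2(2\beta_{m,n-1}/\gamma)^{1/3}
\]
with probability at least $1-3\delta-(2\beta_{m,n-1}/\gamma)^{1/3}$. Building on \citet{soloff2024}, they also show that averaging a bounded algorithm over all half-samples (subbagging) gives $\beta_{m,n}=O(\sqrt{m/n})$. At this level of stability, balancing $\gamma$ with the two error terms gives the rate $n^{-1/10}$.

\section{Main results}\label{sec:main}

\subsection{Multilevel calibration}
Fix $n\ge2$ and $\delta\in(0,1)$. For $k=1,\dots,K$, where $K=\lfloor\log_2n\rfloor$, set
\[
m_k=\lfloor n2^{-k}\rfloor,\quad H_k=\{n-m_k+1,\dots,n\},\quad g_k=\muh_{n-m_k},\quad L=\log\frac{48n^3}{\delta},\quad u_k=\frac{4L}{m_k}.
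\]
The holdout sets $H_1\supset H_2\supset\cdots$ halve in size, and $g_k$ is trained on all points outside $H_k$. Note that $m_k\ge n2^{-k-1}$. The centers of our intervals are the running averages
\begin{equation}\label{eqn:average}
f_1=g_1,\qquad f_k=\tfrac13f_{k-1}+\tfrac23g_k .
\end{equation}
Thus $f_J=\sum_{k\le J}w_{J,k}\,g_k$, with weights that sum to one and satisfy $0\le w_{J,k}\le3^{-(J-k)}$.

To calibrate, we track the points that leave or enter the interval of half-width $t\ge0$ when its center moves from $f_{k-1}$ to $f_k$. Put $r_k(x,y)=|y-f_k(x)|$ and $r_0=0$. Let $\widehat a_k(t)$ be the fraction of points in $H_k$ with $r_{k-1}\le t<r_k$, and let $\widehat b_k(t)$ be the fraction with $r_k\le t<r_{k-1}$. For each depth $J\le K$, define
\begin{equation}\label{eqn:U}
U_J(t)=\sum_{k=1}^J\Big[\widehat a_k(t)-\widehat b_k(t)+\sqrt{u_k\widehat a_k(t)}+\sqrt{u_k\widehat b_k(t)}+2u_k\Big],\qquad
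\qh_J(\alpha)=\inf\{t\ge0:U_J(t)\le\alpha\}.
\end{equation}
The \emph{multilevel interval} is $f_J(x)\pm\qh_J(\alpha)$. We take $\inf\emptyset=\infty$, and in the bounded setting we truncate $\qh_J$ at $1$.

\begin{theorem}[Training-conditional coverage]\label{thm:coverage}
For any distribution $P$ and any algorithm $\alg$,
\[
\PP\big\{S_{f_J}(\qh_J(\alpha))\le\alpha\ \text{ for all }\alpha\in(0,1)\text{ and all }J\le K\big\}\ge1-\delta/n .
\]
The same holds if~\eqref{eqn:average} is replaced by any sequence in which $f_k$ is computed without the points in $H_k$.
\end{theorem}

In particular,~\eqref{eqn:goal} holds even if the level and the depth are chosen after seeing the data.

\subsection{Results for interval width}
The next theorem is our central upper bound. It compares the multilevel band with the oracle bands of the original fitted models $g_k$.

\begin{theorem}[Width for arbitrary algorithms]\label{thm:width}
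Take any $P$ and any $\alg$ in the bounded setting. With probability at least $1-\delta/n$, for all $\tau\in[0,1]$ and $J\le K$,
\[
W_\tau(\qh_J)\le\sum_{k=1}^Jw_{J,k}\,W_\tau(q_{g_k})+C\Big(\frac Lm\Big)^{2/3}+C\sqrt{\frac Ln},\qquad\text{where }m=n2^{-J}.
\]
Moreover, $\sum_{k\le J}w_{J,k}\,n2^{-k}\le3m$.
\end{theorem}

On average, then, the models on the right omit at most $3m$ training points. Yet the calibration error is $m^{-2/3}+n^{-1/2}$, where a holdout set of this size would give $m^{-1/2}$. No term in the bound measures stability.

To state rates, let
\[
\epsilon_n=(\kappa L/n)^{2/5},
\]
and let $J^*$ be the smallest $J\ge1$ with $\kappa2^{-J}\le\epsilon_n$. We assume $\epsilon_n\le1$, since otherwise the bounds below are vacuous. Then $m=n2^{-J^*}$ satisfies
\begin{equation}\label{eqn:Jstar}
\epsilon_n/2\le\kappa2^{-J^*}\le\epsilon_n,\qquad L/m\le2\epsilon_n^{3/2},\qquad\sqrt{L/n}\le\epsilon_n .
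\end{equation}
In particular $m\ge L/2\ge1$, so $J^*\le K$. Also let $\widehat J$ be the depth that minimizes $W(\qh_J)$; this choice needs no knowledge of $\kappa$.

\begin{corollary}[Excess width]\label{cor:rate}
In the bounded setting, the following hold.
\begin{enumerate}
\item[(a)] If the learning curve is $\kappa$-regular at $n$, then $\E[W(\qh_{\widehat J})]\le R_n+C\epsilon_n$.
\item[(b)] Let $q^*(\alpha)$ be the $(1-\alpha)$-quantile of the marginal law of $|Y_{n+1}-\muh_n(X_{n+1})|$. Fix $\alpha_0\in(0,1)$ and put $\tau=q^*(\alpha_0)$. If the curve $j\mapsto\E[R_\tau(\muh_j)]$ is $\kappa$-regular at $n$, then
\[
\E\int_0^{\alpha_0}\qh_{J^*}(\alpha)^2\,d\alpha\le\int_0^{\alpha_0}q^*(\alpha)^2\,d\alpha+C\epsilon_n .
\]
\item[(c)] Write $\qh^{(n)}$ for $\qh_{\widehat J}$ at sample size $n$. With no condition on the learning curve, for every $N\ge2$,
\[
\frac1N\sum_{n=N+1}^{2N}\Big(\E[W(\qh^{(n)})]-R_n\Big)\le C\Big(\frac{\log(N/\delta)}{N}\Big)^{2/5}.
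\]
\end{enumerate}
\end{corollary}

\subsubsection{Preview of the proof technique}
Suppose the last update moves the center by $D$ in $L_2$. At a typical threshold $t$, a fraction of order at most $D$ of the points cross the edge of the interval. Estimating the net change from $m$ points therefore costs $\sqrt{D/m}$. On the other hand, averaging two models at distance of order $D$ lowers the squared error by order $D^2$. The net cost is
\[
\sqrt{D/m}-D^2\le m^{-2/3},
\]
whatever the value of $D$. The weights in~\eqref{eqn:average} decay faster than $2^{-(J-k)}$, which keeps the loss of training data at $O(m)$. They decay more slowly than $4^{-(J-k)}$, which makes the net costs of the earlier updates summable.

\subsection{Results at a single level}
The band above may overcover when averaging has greatly improved the model. By damping the updates, we can use this improvement to obtain accurate coverage at every level. Set $f_1=g_1$ and, for $k\ge2$,
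\begin{equation}\label{eqn:damped}
f_k=(1-\lambda_k)f_{k-1}+\lambda_kg_{k-1},\qquad\lambda_k=\min\Big\{\frac23,\ \frac{48\kappa2^{-k}}{\widehat v_k}\Big\},
\end{equation}
where $\widehat v_k$ is the mean of $(g_{k-1}(X_i)-f_{k-1}(X_i))^2$ over $i\in H_{k-1}\setminus H_k$. We again calibrate by~\eqref{eqn:U}. Since $f_k$ does not use $H_k$, Theorem~\ref{thm:coverage} applies.

\begin{theorem}[Two-sided coverage without stability]\label{thm:twosided}
In the bounded setting, suppose $Y\mid X$ has a density $p(y\mid x)$ with $\E[\sup_yp(y\mid X)^2]\le B^2$. Take any algorithm and any $\kappa\ge1$, and use~\eqref{eqn:damped} with $J=J^*$. With probability at least $1-\delta$,
\[
\alpha-C(1+\sqrt B)\,\epsilon_n\le S_{f_J}(\qh_J(\alpha))\le\alpha\quad\text{for all }\alpha\in(0,1),
\]
and
\[
R(f_J)\le R^\dagger+4\epsilon_n,\qquad\text{where }R^\dagger=\max_{k\le J}\big\{R(g_k)-\kappa2^{-k}\big\}.
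\]
\end{theorem}

If the realized errors satisfy $R(\muh_{n-t})\le R(\muh_n)+\kappa t/n+s$ for $t\le n/2$, then $R^\dagger\le R(\muh_n)+s$. For $s=O(\epsilon_n)$, the center is therefore as accurate as the full-sample model, and each level is calibrated, both to within $O(\epsilon_n)$. The proof shows that $\|f_k-f_{k-1}\|\le C\sqrt{\kappa m_k/n}$. Damping thus enforces a form of $m$-stability along the nested samples, whatever the algorithm does.

\subsection{A matching lower bound}
A \emph{constant-width method} is any measurable, possibly randomized, rule that maps $\mathcal{D}_n$ to a band $(\muh,\qh)$. Its center need not come from $\alg$. Examples are split conformal, the jackknife with or without inflation, and the multilevel method.

\begin{theorem}[Lower bound, even under stability]\label{thm:lower}
There are universal constants $c>0$ and $n_0$ with the following property. For $n\ge n_0$ and $e^{-cn}\le\delta\le1/n$, there exist a symmetric deterministic algorithm $\alg$ and a family $\mathcal{P}$ of distributions, in the bounded setting, such that:
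\begin{enumerate}
\item[(a)] For every $P\in\mathcal{P}$ and all $j,t\ge0$, we have $|R_j-R_{j+t}|\le t/n$ and $\beta_{t,j}\le\sqrt{t/n}$.
\item[(b)] If a constant-width method satisfies~\eqref{eqn:goal} for each $\alpha\in(0,1)$ and each $P\in\mathcal{P}$, then
\[
\sup_{P\in\mathcal{P}}\big\{\E[W(\qh)]-R_n\big\}\ge c\Big(\frac{\log(1/\delta)}{n}\Big)^{2/5}.
\]
\end{enumerate}
\end{theorem}

In this range of $\delta$ we have $L\le C\log(1/\delta)$. Together with Corollary~\ref{cor:rate}(a), this shows that \emph{the minimax excess width over $1$-regular learning curves has exact order $(\log(1/\delta)/n)^{2/5}$}. The method in the lower bound may know $\alg$ and $\mathcal{P}$, and need only be valid on $\mathcal{P}$. Assuming stability at the level $\sqrt{m/n}$ therefore does not improve the minimax rate.

\subsection{Related literature on nested validation and averaging}
Telescoping an expectation, and spending fewer samples on the smaller increments, is the principle of multilevel Monte Carlo \citep{giles2008}. In learning theory, \citet{mhammedi2019} reduce the variance in risk bounds by subtracting the loss of a predictor fitted on part of the data. The closest construction to ours is the Recursive PAC-Bayes bound of \citet{wu2024}, which evaluates successive excess losses on nested validation sets. Testing models on later points of the sample goes back at least to progressive validation \citep{blum1999}.

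The gain from averaging is the ambiguity decomposition of \citet{krogh1995}. Using a negative quadratic term to absorb a variance term is familiar from optimal aggregation \citep{audibert2007,lecue2014}. To our knowledge, what is new here is that this gain cancels the cost of nested calibration for every algorithm, together with the resulting coverage guarantees and the matching lower bound.

\section{An extension to prediction risk}\label{sec:risk}
The exponent $2/5$ reflects the discontinuity of the coverage indicator. If we only want to certify the risk of a model, the same idea gives a nearly parametric rate.

Let $\ell(f,z)\in[0,1]$ be a loss defined on a convex set of models containing the outputs of $\alg$. Suppose that, for some $\eta\in(0,1]$ and all $f,g,z$,
\begin{equation}\label{eqn:curved}
\ell\big(\tfrac{f+g}2,z\big)\le\frac{\ell(f,z)+\ell(g,z)}2-\eta\Big(\ell\big(\tfrac{f+g}2,z\big)-\ell(f,z)\Big)^2 .
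\end{equation}
This holds for Lipschitz, strongly convex losses; for squared error in the bounded setting, $\eta=1/4$. In this section, $R(f)$ and $R_j$ refer to the loss $\ell$, and $Z_i=(X_i,Y_i)$.

Let $f_1=g_1$ and $f_k=(f_{k-1}+g_k)/2$. Put $\Delta_1=\ell(f_1,\cdot)$ and $\Delta_k=\ell(f_k,\cdot)-\ell(f_{k-1},\cdot)$. For a depth $J$, define $\nu=\eta n2^{-J}/12$ and
\[
T_i=\sum_{k\le J:\,i\in H_k}\frac{\Delta_k(Z_i)}{m_k},\qquad
\widehat R=\min\Big\{1,\ \sum_{i=1}^n(T_i+\nu T_i^2)+\frac{\log(1/\delta)}{\nu}\Big\}.
\]

\begin{theorem}[Risk certificates without stability]\label{thm:risk}
For any $P$, any $\alg$ and any fixed $J\le K$, we have $\PP\{R(f_J)\le\widehat R\}\ge1-\delta$. If~\eqref{eqn:curved} holds, $\delta\le1/e$, and the learning curve is $\kappa$-regular at $n$, then for a depth $J$ depending only on $(n,\delta,\eta,\kappa)$,
\[
\E[\widehat R]\le R_n+C\sqrt{\frac{\kappa\log n\,\log(1/\delta)}{\eta n}} .
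\]
\end{theorem}

For fixed $\kappa$ and $\eta$, this is within a factor $\sqrt{\log n}$ of Hoeffding's bound for a model trained on all $n$ points and tested on $n$ further points. A single split gives the rate in~\eqref{eqn:split}.

\section{Proofs of main results}\label{sec:proofs}
This section proves the four theorems of Section~\ref{sec:main}. Corollary~\ref{cor:rate} and Theorem~\ref{thm:risk} are proved in the Appendix.

\subsection{Proof of Theorem~\ref{thm:coverage} (coverage)}
With the models held fixed, let $a_k(t)=P\{r_{k-1}\le t<r_k\}$ and $b_k(t)=P\{r_k\le t<r_{k-1}\}$, and put $p_k=a_k+b_k$. Then $S_{f_J}=\sum_{k\le J}(a_k-b_k)$ on $[0,\infty)$.

\begin{lemma}\label{lem:sandwich}
Suppose each $f_k$ is computed without the points in $H_k$. With probability at least $1-\delta/n$, for all $J\le K$ and $t\ge0$,
\[
0\le U_J(t)-S_{f_J}(t)\le\sum_{k=1}^J\Big(3\sqrt{u_kp_k(t)}+6u_k\Big).
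\]
\end{lemma}

\begin{proof}
We use the Vapnik--Chervonenkis relative deviation inequalities \citep[Theorem 5.1]{boucheron2005}. Let $\widehat P$ be the empirical measure of $m$ i.i.d.\ points, and consider a class of sets that picks out at most $\mathcal{N}$ subsets of any $2m$ points. For $u>0$, each of the events
\[
\Big\{\exists A:\ P(A)-\widehat P(A)>\sqrt{uP(A)}\Big\},\qquad\Big\{\exists A:\ \widehat P(A)-P(A)>\sqrt{u\widehat P(A)}\Big\}
\]
has probability at most $4\mathcal{N}e^{-mu/4}$.

Given $f_{k-1}$ and $f_k$, the points in $H_k$ are i.i.d.\ from $P$. As $t$ increases, a point enters and leaves $\{r_{k-1}\le t<r_k\}$ at most once. This class therefore has $\mathcal{N}\le4m_k+1\le3n$, as does the class defining $b_k$. Take a union bound over two classes, two inequalities and $K\le n$ values of $k$. Outside an event of probability $48n^2e^{-L}=\delta/n$, every pair $(x,\widehat x)$ of the form $(a_k(t),\widehat a_k(t))$ or $(b_k(t),\widehat b_k(t))$ satisfies $|x-\widehat x|\le\sqrt{u_k\max\{x,\widehat x\}}$.

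It follows that $|\sqrt x-\sqrt{\widehat x}|\le\sqrt{u_k}$, and hence
\[
|x-\widehat x|\le\sqrt{u_k\min\{x,\widehat x\}}+u_k,\qquad\sqrt{u_k\widehat x}\le\sqrt{u_kx}+u_k .
\]
So the $k$th summand of $U_J$ exceeds $a_k-b_k$ by an amount between $0$ and $2\sqrt{u_k}(\sqrt{a_k}+\sqrt{b_k})+6u_k$. Finally, $2(\sqrt{a_k}+\sqrt{b_k})\le3\sqrt{p_k}$.
\end{proof}

On the event of the lemma, $U_J(t)\le\alpha$ implies $S_{f_J}(t)\le\alpha$. Since $S_{f_J}$ is right-continuous, $S_{f_J}(\qh_J(\alpha))\le\alpha$. In the bounded setting $S_{f_J}(1)=0$, so truncation preserves this. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:width} (width)}
We work on the event of Lemma~\ref{lem:sandwich} and fix $\tau$ and $J$. Let $s_k=\max\{r_k,\tau\}$, and let $D_k\le1$ be the $L_2(P)$ norm of $s_k-s_{k-1}$.

\subsubsection{Step 1: the cost of calibration}
If $\qh_J(\alpha)>t$, then $U_J(t)>\alpha$. Hence $\Leb\{\alpha:\qh_J(\alpha)>t\}\le U_J(t)$, and
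\[
W_\tau(\qh_J)\le\tau^2+\int_\tau^12t\,U_J(t)\,dt,\qquad\text{while}\qquad R_\tau(f_J)=\tau^2+\int_\tau^12t\,S_{f_J}(t)\,dt .
\]
The thresholds $t\in[\tau,1]$ that lie between $r_{k-1}$ and $r_k$ form an interval of length $|s_k-s_{k-1}|$. By Fubini's theorem, $\int_\tau^1p_k(t)\,dt\le D_k$. The Cauchy--Schwarz inequality then gives $\int_\tau^16t\sqrt{p_k(t)}\,dt\le4\sqrt{D_k}$. By Lemma~\ref{lem:sandwich},
\begin{equation}\label{eqn:cost}
W_\tau(\qh_J)\le R_\tau(f_J)+\sum_{k=1}^J\Big(4\sqrt{u_kD_k}+6u_k\Big).
\end{equation}

\subsubsection{Step 2: the gain from averaging}
Fix $k\ge2$ and a point $(x,y)$. Let $s'=\max\{|y-g_k(x)|,\tau\}$ and $\bar s=\frac13s_{k-1}+\frac23s'$. The function $e\mapsto\max\{|e|,\tau\}$ is convex, so $0\le s_k\le\bar s$. Therefore
\[
\tfrac13s_{k-1}^2+\tfrac23s'^2-s_k^2=\tfrac12(\bar s-s_{k-1})^2+\bar s^2-s_k^2\ge\tfrac12(\bar s-s_{k-1})^2+(\bar s-s_k)^2\ge\tfrac13(s_k-s_{k-1})^2 .
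\]
Integrating against $P$ gives $R_\tau(f_k)\le\frac13R_\tau(f_{k-1})+\frac23R_\tau(g_k)-\frac13D_k^2$. By induction,
\begin{equation}\label{eqn:gain}
R_\tau(f_J)\le\sum_{k=1}^Jw_{J,k}R_\tau(g_k)-\sum_{k=2}^J\gamma_kD_k^2,\qquad\gamma_k=3^{-(J-k+1)} .
\end{equation}

\subsubsection{Combining everything}
The inequality of arithmetic and geometric means gives $4\sqrt{u_kD_k}\le\gamma_kD_k^2+3u_k^{2/3}\gamma_k^{-1/3}$. We use this for $k\ge2$ in~\eqref{eqn:cost} and substitute~\eqref{eqn:gain}. The terms $\gamma_kD_k^2$ cancel, leaving
\[
W_\tau(\qh_J)\le\sum_{k=1}^Jw_{J,k}R_\tau(g_k)+4\sqrt{u_1}+3\sum_{k=2}^Ju_k^{2/3}\gamma_k^{-1/3}+6\sum_{k=1}^Ju_k .
\]
Now $u_k\le(8L/m)2^{-(J-k)}$. The middle sum is thus bounded by a geometric series with ratio $(3/4)^{1/3}$, and is at most $C(L/m)^{2/3}$. Also $u_1\le16L/n$ and $\sum_ku_k\le16L/m$. If $L\le m$ this proves the bound, and if $L>m$ the bound is trivial. Finally, $\sum_kw_{J,k}\,n2^{-k}\le m\sum_k(2/3)^{J-k}\le3m$.\qed

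\subsection{Proof of Theorem~\ref{thm:twosided} (two-sided coverage)}

\subsubsection{Step 1: estimating the size of each update}
For $2\le k\le J$, let $v_k=\|g_{k-1}-f_{k-1}\|^2$. The block $H_{k-1}\setminus H_k$ has at least $m_k$ points and is independent of both models. A variable $\xi\in[0,1]$ satisfies $\E e^{\xi}\le e^{2\E\xi}$ and $\E e^{-\xi}\le e^{-\E\xi/2}$. By Chernoff's bound, with probability at least $1-2Ke^{-L}\ge1-\delta/n$,
\[
\widehat v_k\le2v_k+L/m_k\quad\text{and}\quad v_k\le2\widehat v_k+2L/m_k\qquad\text{for all }2\le k\le J.
\]
We work on the intersection of this event with that of Lemma~\ref{lem:sandwich}, which has probability at least $1-\delta$. Write $\rho_k=\kappa2^{-k}$. By~\eqref{eqn:Jstar}, $L/m_k\le4\epsilon_n\le8\rho_k$ for $k\le J$.

\subsubsection{Step 2: damping preserves accuracy}
We show by induction that $R(f_k)\le R^\dagger+4\rho_k$. This is clear for $k=1$. For $k\ge2$ we have the identity
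\[
R(f_k)=(1-\lambda_k)R(f_{k-1})+\lambda_kR(g_{k-1})-\lambda_k(1-\lambda_k)v_k,
\]
in which $R(f_{k-1})\le R^\dagger+8\rho_k$ and $R(g_{k-1})\le R^\dagger+2\rho_k$. If $\lambda_k=2/3$, the right side is at most $R^\dagger+4\rho_k$.

Otherwise $\lambda_k\widehat v_k=48\rho_k$ and $\widehat v_k>72\rho_k\ge9L/m_k$, so Step 1 gives $v_k\ge\widehat v_k/4$. Then $\lambda_k(1-\lambda_k)v_k\ge\lambda_k\widehat v_k/12=4\rho_k$, and the claim again follows. Taking $k=J$ proves $R(f_J)\le R^\dagger+4\epsilon_n$.

\subsubsection{Step 3: damping enforces stability}
For $k\ge2$, Step 1 also gives
\[
\|f_k-f_{k-1}\|^2=\lambda_k^2v_k\le\lambda_k^2(2\widehat v_k+16\rho_k)\le72\rho_k\le72\epsilon_n2^{J-k}.
\]
The symmetric difference of the intervals $f_k(x)\pm t$ and $f_{k-1}(x)\pm t$ has length at most $2|f_k(x)-f_{k-1}(x)|$. By the Cauchy--Schwarz inequality, $p_k(t)\le2B\|f_k-f_{k-1}\|$. Since $u_k\le16\epsilon_n^{3/2}2^{-(J-k)}$, we obtain
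\[
\sqrt{u_kp_k(t)}\le C\sqrt B\,\epsilon_n2^{-(J-k)/4}.
\]
The remaining terms in Lemma~\ref{lem:sandwich} total at most $3\sqrt{u_1}+6\sum_ku_k\le C\epsilon_n$. Hence $U_J\le S_{f_J}+\epsilon'$ everywhere, with $\epsilon'=C(1+\sqrt B)\epsilon_n$.

The function $S_{f_J}$ is continuous and equals $1$ at zero. For $\alpha>\epsilon'$, choose $t$ with $S_{f_J}(t)=\alpha-\epsilon'$. Then $\qh_J(\alpha)\le t$, so $S_{f_J}(\qh_J(\alpha))\ge\alpha-\epsilon'$. For $\alpha\le\epsilon'$ this inequality is trivial. The upper bound follows as in Theorem~\ref{thm:coverage}.\qed

\subsection{Proof of Theorem~\ref{thm:lower} (lower bound)}
We mix many linear regression problems, each with slightly fewer observations than unknowns. Each problem controls the residual distribution in its own narrow window. The data do not reveal the norm of the unobserved part of any coefficient vector, and a valid band must pay for this uncertainty in every window.

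\subsubsection{Step 1: the construction}
Let $\Lambda=\log(1/\delta)$ and $h=(\Lambda/n)^{1/5}$. By taking $c$ small, we may assume $h\le1/32$. Set
\[
G=\Big\lfloor\frac1{8h}\Big\rfloor,\quad M=\lceil128nh^3\rceil,\quad d=\lceil n/G\rceil+M,\quad\varepsilon=\frac hn,\quad t_i=\frac14+ih\quad(1\le i\le G).
\]
Then $G\ge1/(16h)$, $GM\ge8nh^2$, $128\Lambda/h^2\le M\le129\Lambda/h^2$ and $t_i\le3/8$.

For $\theta=(\theta_1,\dots,\theta_G)\in(\mathbb{R}^d)^G$, define $P_\theta$ as follows. The feature is $X=(I,Z)$, where the group $I$ is uniform on $\{1,\dots,G\}$ and $Z\sim N(0,\mathrm{Id}_d)$ is independent of $I$. Let $V=\langle\theta_I,Z\rangle$. Draw a sign $\sigma$ with $\E[\sigma\mid X]=\cos V$ and an independent uniform sign $\xi$. With $\Phi$ the standard normal distribution function, set
\[
Y^\circ=\tfrac12+\xi t_I+h\sigma,\qquad Y=Y^\circ+\xi\varepsilon\Phi(V).
\]
Both lie in $[0,1]$. The last term serves only to reveal $V$ in the training data. Indeed, $\xi$ is the sign of $Y-\frac12$, and $\xi(Y-\frac12)-t_I=h\xi\sigma+\varepsilon\Phi(V)$ then determines $\sigma$ and $V$.

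Given a training set, let $\Pi_i$ be the projection onto the orthogonal complement of the vectors $Z$ observed in group $i$. If that group has $N_i$ points, then $\Pi_i$ has rank $k_i=(d-N_i)_+$ almost surely. The minimum-norm least squares fit of $V$ on $Z$ in group $i$ is $\widehat\theta_i=\theta_i-\Pi_i\theta_i$. The algorithm $\alg$ computes these fits, reading $V=0$ from any response not of the above form, and predicts
\[
\tfrac12+h\bar\sigma,\qquad\text{where}\quad\bar\sigma=e^{-\zeta}\cos\langle\widehat\theta_I,Z\rangle,\qquad\zeta=\frac{\|\Pi_IZ\|_2^2}{2M}.
\]
It is symmetric and deterministic. Let $\Theta=\{\theta:\max_i\|\theta_i\|_2^2\le2d/M\}$ and $\mathcal{P}=\{P_\theta:\theta\in\Theta\}$.

\subsubsection{Step 2: regularity and stability}
Fix $\theta\in\Theta$. Since $\xi$ is an independent uniform sign, the risk of the fitted model is a constant plus $h^2\E[\bar\sigma^2-2\bar\sigma\cos V]$. Condition on the training data and on $I=i$, and write $k=k_i$, $\rho=\|\theta_i\|_2^2$ and $v=\|\Pi_i\theta_i\|_2^2$. The variable $\langle\widehat\theta_i,Z\rangle\sim N(0,\rho-v)$ is independent of $\Pi_iZ$. Gaussian integration shows that the conditional expectation of $\bar\sigma^2-2\bar\sigma\cos V$ is
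\[
F(k,v)=\frac{1+e^{-2(\rho-v)}}2\Big[(1+2/M)^{-k/2}-2(1+1/M)^{-k/2}e^{-vM/(2M+2)}\Big].
\]
For $k\ge0$ and $0\le v\le\rho$, we have $|\partial_kF|\le2/M$ and $|\partial_vF|\le3$.

Now add $t$ training points. Neither $k$ nor $v$ can increase, and the expected decrease of $k$ is at most $t/G$. By rotational invariance, $\E[v\mid k]=\rho k/d$, so the expected decrease of $v$ is at most $2t/(GM)$. Thus
\[
|R_j-R_{j+t}|\le\frac{8h^2t}{GM}\le\frac tn .
\]
For stability, the mean squared change in $\langle\widehat\theta_i,Z\rangle$ equals the expected decrease of $v$. The squared change in $e^{-\zeta}$ is at most the decrease of $\zeta$, which has mean at most $t/(2GM)$. Hence $\E\|\muh_j-\muh_{j+t}\|^2\le5h^2t/(GM)\le t/n$. This proves part (a).

\subsubsection{Step 3: changing the posterior in one group}
Fix a method as in part (b). Clipping $\muh$ and $\qh$ to $[0,1]$ preserves validity and does not increase $W$, so we assume this has been done.

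Draw the $\theta_i$ independently from $N(0,\mathrm{Id}_d/M)$. From now on, $\PP$ and $\E$ refer to the joint law of $\theta$, the data and the method's randomness. A chi-squared tail bound gives $\PP\{\theta\notin\Theta\}\le Ge^{-d/8}\le\delta$. So the event $\mathcal{F}_\alpha$ that the level-$\alpha$ interval has miscoverage above $\alpha$ under $P_\theta$ satisfies $\PP(\mathcal{F}_\alpha)\le2\delta$.

Given the data, the $\theta_i$ are independent with laws $N(\widehat\theta_i,\Pi_i/M)$. Let $\eta=c_1h$, where the constant $c_1\le1/60$ is chosen below. Define $\mathbb{Q}_i$ by making one change to $\PP$: on the event $\{k_i\le2M\}$, multiply the conditional covariance of $\theta_i$ given the data by $1+\eta$. The data and the reported band have the same law under $\mathbb{Q}_i$ as under $\PP$. Moreover,
\[
\E\big[(d\mathbb{Q}_i/d\PP)^2\big]\le(1-\eta^2)^{-M}\le e^{2\eta^2M}\le\delta^{-1/10}.
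\]
By the Cauchy--Schwarz inequality, $\mathcal{F}_\alpha$ has probability at most $\delta':=2\delta^{9/20}$ under every $\mathbb{Q}_i$, as well as under $\PP$.

With the band held fixed, let $S^\circ(t)=P_\theta\{|Y^\circ-\muh(X)|>t\}$ and $T(t)=\Leb\{\alpha:\qh(\alpha)+\varepsilon>t\}$. Since $|Y-Y^\circ|\le\varepsilon$, for each $\alpha<S^\circ(t)$ either $\qh(\alpha)+\varepsilon>t$ or $\mathcal{F}_\alpha$ occurs. As $T(t)$ depends only on the band, we conclude that
\[
\E[T(t)]\ge\E_{\mathbb{Q}}[S^\circ(t)]-\delta'\qquad\text{for each }\mathbb{Q}\in\{\PP,\mathbb{Q}_1,\dots,\mathbb{Q}_G\}.
\]
We use $\mathbb{Q}_i$ for $t\in[t_i+h,t_i+2h)$, noting that these windows are disjoint, and $\PP$ for all other $t\in[0,1]$. Since $\int_0^12t\,T(t)\,dt\le W(\qh)+3\varepsilon$, integration gives
\begin{equation}\label{eqn:lower}
\E[W(\qh)]\ge\E[(Y^\circ-\muh(X))^2]+\sum_{i=1}^G\int_{t_i+h}^{t_i+2h}2t\,\big(\E_{\mathbb{Q}_i}[S^\circ(t)]-\E[S^\circ(t)]\big)\,dt-\delta'-3\varepsilon .
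\end{equation}

\subsubsection{Step 4: the contribution of the windows}
Condition on the data, the band and the test feature $X=(I,Z)$. Under $\PP$ we have $V\sim N(\langle\widehat\theta_I,Z\rangle,2\zeta)$, so $\sigma$ has mean $\bar\sigma$. Under $\mathbb{Q}_i$ this mean is unchanged if $I\ne i$. If $I=i$, it becomes $(1-\Delta)\bar\sigma$, where
\[
\Delta=(1-e^{-\eta\zeta})\,\one\{k_I\le2M\}.
\]
Define $\varphi_i(r)=\int_{t_i+h}^{t_i+2h}2t\,\one\{r>t\}\,dt$ and $\psi(s,y)=\E_\xi\big[\varphi_I(|\frac12+\xi t_I+hs-y|)\big]$. The sum in~\eqref{eqn:lower} then equals $\E[\Gamma(\muh(X))]$, where
\[
\Gamma(y)=\tfrac12\Delta\bar\sigma\,\big(\psi(-1,y)-\psi(1,y)\big).
\]
On every window we have $1/2\le2t\le1$. So $\varphi_i$ is $1$-Lipschitz and $\Gamma$ is $\Delta$-Lipschitz.

We evaluate $\Gamma$ at $y=\muh_n(X)=\frac12+h\bar\sigma$. The argument of $\varphi_I$ is then $t_I+\xi h(s-\bar\sigma)$. If $s$ has the sign of $\bar\sigma$, this is at most $t_I+h$, so $\psi=0$. If $s$ has the opposite sign, it equals $t_I+h+h|\bar\sigma|$ with probability $1/2$, so $\psi\ge h|\bar\sigma|/4$. Therefore $\Gamma(\muh_n(X))\ge h\Delta\bar\sigma^2/8$.

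Let $e=|\muh(X)-\muh_n(X)|$. Under $\PP$, the conditional mean of $Y^\circ$ is $\muh_n(X)$. Hence
\[
\E[(Y^\circ-\muh(X))^2]=\E[(Y^\circ-\muh_n(X))^2]+\E[e^2]\ge\E[R_n]-2\varepsilon+\E[e^2],
\]
where $\E[R_n]$ is the average of $R_n$ over the prior. Since $e^2-\Delta e\ge-\Delta^2/4$, inequality~\eqref{eqn:lower} becomes
\begin{equation}\label{eqn:lower2}
\E[W(\qh)-R_n]\ge\frac h8\E[\Delta\bar\sigma^2]-\frac14\E[\Delta^2]-\delta'-5\varepsilon .
\end{equation}
The right side no longer depends on the method.

\subsubsection{Combining everything}
Given the data and $I$, we have $2M\zeta\sim\chi^2_{k_I}$. As $\Delta\le\eta\zeta\,\one\{k_I\le2M\}$, it follows that $\E[\Delta^2]\le2\eta^2$. Under the same conditioning, $\cos^2\langle\widehat\theta_I,Z\rangle$ is independent of $\zeta$ and has mean at least $1/2$. Thus $\E[\Delta\bar\sigma^2]\ge\frac12\E[\Delta e^{-2\zeta}]$.

By Chebyshev's inequality,
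\[
\PP\{|N_I-n/G|>M/2\}\le\frac{4n}{GM^2}\le\frac1{256\Lambda}\le\frac12 .
\]
So $k_I\in[M/2,2M]$ with probability at least $1/2$. On this event, Chebyshev's inequality also gives $\zeta\in[1/8,3/2]$ with conditional probability at least $1-8/k_I\ge1/2$. Consequently $\E[\Delta\bar\sigma^2]\ge c_2\eta$ for a universal $c_2>0$. With $c_1=\min\{1/60,c_2/8\}$, the right side of~\eqref{eqn:lower2} is at least $c_1c_2h^2/16-\delta'-5\varepsilon$.

Parameters outside $\Theta$ contribute at most $\delta$ to the left side of~\eqref{eqn:lower2}. Finally, $\delta+\delta'+5\varepsilon\le8n^{-9/20}$, while $h^2\ge n^{-2/5}$. For $n\ge n_0$, some $\theta\in\Theta$ therefore has excess width at least $ch^2=c(\Lambda/n)^{2/5}$.\qed

\section{Discussion}\label{sec:discussion}
Training-conditional coverage does not force a choice between the cost of data splitting and an assumption of stability. With logarithmically many fits of an arbitrary algorithm, we obtain intervals that are always valid and whose worst-case excess width is of smaller order than that of any single split. Among constant-width methods this order is optimal, and it remains optimal if the algorithm is assumed to be $\sqrt{m/n}$-stable.

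Several questions are not settled here. At a single level, Theorem~\ref{thm:twosided} controls the coverage and the squared error of the center, but does not compare the width with $q_{\muh_n}(\alpha)$. Our argument does not extend to this comparison, because averaging models can increase an individual residual quantile. The lower bound does not cover sets whose width varies with $x$, such as those of full conformal or the jackknife+. We also do not know whether the factor $\sqrt{\log n}$ in Theorem~\ref{thm:risk} is necessary. Finally, the constants in~\eqref{eqn:U} were chosen to keep the proofs short, and sharper confidence bounds would be needed to realize the gain at moderate sample sizes.

\appendix

\section{Proof of Corollary~\ref{cor:rate} (excess width)}
The exceptional event in Theorem~\ref{thm:width} contributes at most $1/n$ to the expected width. So, for fixed $J$ and $\tau$, and with $m=n2^{-J}$,
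\begin{equation}\label{eqn:expected}
\E[W_\tau(\qh_J)]\le\sum_{k=1}^Jw_{J,k}\,\E[R_\tau(\muh_{n-m_k})]+C(L/m)^{2/3}+C\sqrt{L/n}.
\end{equation}
If the curve $j\mapsto\E[R_\tau(\muh_j)]$ is $\kappa$-regular, the sum is at most $\E[R_\tau(\muh_n)]+3\kappa2^{-J}$. By~\eqref{eqn:Jstar},
\[
\E[W_\tau(\qh_{J^*})]\le\E[R_\tau(\muh_n)]+C\epsilon_n .
\]
Taking $\tau=0$ proves (a), because $W(\qh_{\widehat J})\le W(\qh_{J^*})$.

For (b), every nonnegative $q$ satisfies $\int_0^{\alpha_0}q^2\le W_\tau(q)-(1-\alpha_0)\tau^2$. Equality holds for $q=q^*$, since $q^*$ is nonincreasing and $q^*(\alpha_0)=\tau$. As $W_\tau(q^*)=\E[R_\tau(\muh_n)]$, the claim follows.

For (c), let $J$ be the depth $J^*$ for sample size $N$ and $\kappa=1$; if $\epsilon_N>1$ there is nothing to prove. Apply~\eqref{eqn:expected} with this $J$ and $\tau=0$ at each $n\in\{N+1,\dots,2N\}$. The last two terms are at most $C\epsilon_N$.

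Fix $k\le J$. On this range of $n$, the map $n\mapsto n-\lfloor n2^{-k}\rfloor$ has increments $0$ or $1$ and starts at a value at most $N+1$. It therefore takes every integer value from $N+1$ to $2N-\lfloor2N2^{-k}\rfloor$. Cancelling these terms and using $0\le R_j\le1$, we get
\[
\frac1N\sum_{n=N+1}^{2N}\big(R_{n-\lfloor n2^{-k}\rfloor}-R_n\big)\le2^{1-k}.
\]
The average of these bounds with weights $w_{J,k}$ is at most $6\cdot2^{-J}\le6\epsilon_N$, which proves (c).\qed

\section{Proof of Theorem~\ref{thm:risk} (risk certificates)}
Let $\bar T_i$ be the conditional mean of $T_i$ given $Z_1,\dots,Z_{i-1}$ and the algorithm's randomness. For $i\in H_k$, the function $\Delta_k$ is determined by this information. Hence $\sum_i\bar T_i=\sum_{k\le J}\int\Delta_k\,dP=R(f_J)$.

We have $|T_i|\le\sum_{k\le J}2^{k+1}/n\le2^{J+2}/n$, so $\nu|T_i|\le1/3$. Since $e^{-x-x^2}\le1-x$ for $|x|\le1/2$, the conditional mean of $\exp(-\nu T_i-\nu^2T_i^2)$ is at most $1-\nu\bar T_i\le e^{-\nu\bar T_i}$. Therefore
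\[
\E\exp\Big(\nu R(f_J)-\nu\sum_iT_i-\nu^2\sum_iT_i^2\Big)\le1,
\]
and Markov's inequality proves the first claim.

For the second claim, let $e_k^2=\E\int\Delta_k^2\,dP$. The sets $H_k$ are nested, so
\[
\E\sum_iT_i^2\le\sum_{k,l\le J}\frac{e_ke_l}{m_{\min\{k,l\}}}\le\frac2n\sum_{k,l\le J}2^{-|k-l|/2}\,(2^{k/2}e_k)(2^{l/2}e_l)\le\frac{12}n\sum_{k\le J}2^ke_k^2,
\]
where the last step uses $\sum_{j\in\mathbb{Z}}2^{-|j|/2}\le6$. Thus $\nu\,\E\sum_iT_i^2\le\eta\sum_{k\le J}2^{-(J-k)}e_k^2$.

On the other hand, iterating~\eqref{eqn:curved} gives
\[
\E\sum_iT_i=\E[R(f_J)]\le\sum_{k=1}^Jw'_kR_{n-m_k}-\eta\sum_{k=2}^J2^{-(J-k)}e_k^2,
\]
with weights $0\le w'_k\le2^{-(J-k)}$ that sum to one. When the two bounds are added, the terms $e_k^2$ with $k\ge2$ cancel. Using $e_1\le1$ and regularity,
\[
\E[\widehat R]\le R_n+(\kappa J+2)2^{-J}+\frac{12\cdot2^J\log(1/\delta)}{\eta n}.
\]
Let $b=\sqrt{\kappa\log n\,\log(1/\delta)/(\eta n)}$. If $b>1$ the claim is trivial. Otherwise $x=b/(\kappa\log n)$ lies in $[1/n,2]$, so some $J\le K$ has $2^{-J}$ within a factor of $4$ of $x$. For this $J$, both error terms are at most $Cb$.\qed

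\begin{thebibliography}{99}
\small
\bibitem[Amann(2025)]{amann2025} N.~Amann. Conditional validity and a fast approximation formula of full conformal prediction sets. arXiv:2508.05272, 2025.
\bibitem[Amann et al.(2023)]{amann2023} N.~Amann, H.~Leeb, and L.~Steinberger. Uncertainty quantification via cross-validation and its variants under algorithmic stability. arXiv preprint, 2023.
\bibitem[Audibert(2007)]{audibert2007} J.-Y.~Audibert. Progressive mixture rules are deviation suboptimal. In \emph{Advances in Neural Information Processing Systems}, 2007.
\bibitem[Barber et al.(2021)]{barber2021} R.~F.~Barber, E.~J.~Cand\`es, A.~Ramdas, and R.~J.~Tibshirani. Predictive inference with the jackknife+. \emph{Annals of Statistics}, 49:486--507, 2021.
\bibitem[Bian and Barber(2023)]{bian2023} M.~Bian and R.~F.~Barber. Training-conditional coverage for distribution-free predictive inference. \emph{Electronic Journal of Statistics}, 17:2044--2066, 2023.
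\bibitem[Blum et al.(1999)]{blum1999} A.~Blum, A.~Kalai, and J.~Langford. Beating the hold-out: bounds for $K$-fold and progressive cross-validation. In \emph{Conference on Computational Learning Theory}, 1999.
\bibitem[Boucheron et al.(2005)]{boucheron2005} S.~Boucheron, O.~Bousquet, and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 9:323--375, 2005.
\bibitem[Cheng et al.(2026)]{cheng2026} C.~Cheng, R.~Liang, and R.~F.~Barber. Rolling conformal prediction in sequential model training. arXiv:2609.26951, 2026.
\bibitem[Das et al.(2026)]{das2026} S.~Das, B.~Yaghooti, T.~A.~Kuffner, and S.~N.~Lahiri. On optimal data splitting for split conformal prediction. arXiv:2606.31600, 2026.
\bibitem[Gibbs and Cand\`es(2025)]{gibbs2025} I.~Gibbs and E.~J.~Cand\`es. Characterizing the training-conditional coverage of full conformal inference in high dimensions. arXiv:2502.20579, 2025.
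\bibitem[Giles(2008)]{giles2008} M.~B.~Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56:607--617, 2008.
\bibitem[Kim and Barber(2023)]{kim2023} B.~Kim and R.~F.~Barber. Black-box tests for algorithmic stability. \emph{Information and Inference}, 12, 2023.
\bibitem[Krogh and Vedelsby(1995)]{krogh1995} A.~Krogh and J.~Vedelsby. Neural network ensembles, cross validation, and active learning. In \emph{Advances in Neural Information Processing Systems}, 1995.
\bibitem[Lecu\'e and Rigollet(2014)]{lecue2014} G.~Lecu\'e and P.~Rigollet. Optimal learning with $Q$-aggregation. \emph{Annals of Statistics}, 42:211--224, 2014.
\bibitem[Lei et al.(2018)]{lei2018} J.~Lei, M.~G'Sell, A.~Rinaldo, R.~J.~Tibshirani, and L.~Wasserman. Distribution-free predictive inference for regression. \emph{Journal of the American Statistical Association}, 113:1094--1111, 2018.
\bibitem[Liang and Barber(2023)]{liang2023} R.~Liang and R.~F.~Barber. Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. arXiv:2311.04295, 2023.
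\bibitem[Mhammedi et al.(2019)]{mhammedi2019} Z.~Mhammedi, P.~Gr\"unwald, and B.~Guedj. PAC-Bayes un-expected Bernstein inequality. In \emph{Advances in Neural Information Processing Systems}, 2019.
\bibitem[Pournaderi and Xiang(2024)]{pournaderi2024} M.~Pournaderi and Y.~Xiang. Training-conditional coverage bounds under covariate shift. arXiv preprint, 2024.
\bibitem[Soloff et al.(2024)]{soloff2024} J.~A.~Soloff, R.~F.~Barber, and R.~Willett. Bagging provides assumption-free stability. \emph{Journal of Machine Learning Research}, 25, 2024.
\bibitem[Steinberger and Leeb(2023)]{steinberger2023} L.~Steinberger and H.~Leeb. Conditional predictive inference for stable algorithms. \emph{Annals of Statistics}, 51:290--311, 2023.
\bibitem[Vovk(2012)]{vovk2012} V.~Vovk. Conditional validity of inductive conformal predictors. In \emph{Asian Conference on Machine Learning}, 2012.
\bibitem[Vovk et al.(2005)]{vovk2005} V.~Vovk, A.~Gammerman, and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
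\bibitem[Vovk et al.(2016)]{vovk2016} V.~Vovk, V.~Fedorova, I.~Nouretdinov, and A.~Gammerman. Criteria of efficiency for conformal prediction. In \emph{Conformal and Probabilistic Prediction with Applications}, 2016.
\bibitem[Wu et al.(2024)]{wu2024} Y.-S.~Wu, Y.~Zhang, B.-E.~Ch\'erief-Abdellatif, and Y.~Seldin. Recursive PAC-Bayes: a frequentist approach to sequential prior updates with no information loss. In \emph{Advances in Neural Information Processing Systems}, 2024.
\end{thebibliography}

\end{document}
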